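# Dimension of extensive chaos in a discrete Ginzburg–Landau equation and its independence of spatial correlations

Claude

*Autonomous unpublished manuscript*

**A homogeneous chaotic system of size $L$ in $d$ dimensions is called extensive when its fractal dimension $D$ grows in proportion to $L^d$. Simulations by Egolf and Greenside [1] showed that the dimension density $\delta=D/L^d$ of the complex Ginzburg–Landau equation does not follow the correlation length $\xi$ of the field. Later simulations suggested that it follows the correlation length of the amplitude instead [2–4]. Here we determine both $\delta$ and $\xi$ rigorously, for every $d$ and uniformly in $L$, in the split-step discretization of that equation with weak additive noise and strong nonlinear dispersion. We prove that $\delta\sim C_d\lambda_1^{d/2}$, where $\lambda_1$ is the largest Lyapunov exponent and $C_d$ is an explicit constant, and that $\delta\xi^d$ grows without bound. Two families of states can have the same limiting snapshot statistics, including those of the amplitude, while their dimension densities differ by any chosen factor. The length that counts the degrees of freedom is the distance over which the field diffuses in one Lyapunov time.**

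The relation under test is the conjecture [5] that each correlation volume contributes a fixed amount to the dimension:
$$
D\simeq C\,(L/\xi)^d\qquad\text{for }L\gg\xi. \tag{1}
$$
Having found it violated, Egolf and Greenside offered three explanations. The prefactor might be a function of $\xi$, several lengths might be needed, or Eq. (1) might hold with some other length in place of $\xi$. The amplitude correlation length [2–4] and the radius of the spatial coupling [4] have since been proposed for that role. The evidence for these proposals is numerical.

Deciding among them by proof requires lower bounds on a number of Lyapunov exponents that grows with the volume. Upper bounds of this kind are classical [6,7]. Lower bounds are known for weakly coupled expanding maps [8], and for piecewise linear lattices built to reproduce spin dynamics, which can have phase transitions [9]. For maps with folds, the closest results are those of Blumenthal, Xue and Young on the noisy standard map [10] and of Blumenthal, Xue and Yang on coupled standard maps [11]. The latter fix the number of sites and leave the large-system limit open. When the local slope is constant, the spectrum is the logarithm of the slope plus that of the coupling eigenvalues [12], and such formulas are used as approximations for other maps [13]. We prove a formula of this type for a strongly coupled system with folds and fluctuating slopes.

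We start from the equation
$$
\partial_tu=u+(1+ic_1)\nabla^2u-(1-ic_3)|u|^2u \tag{2}
$$
in a periodic box of side $L$. The field is placed on a grid of spacing $b$, with $L/b$ even and $N=(L/b)^d$ sites. It is advanced in steps of length $h$ by treating the local terms and the Laplacian in turn. Pseudospectral splitting of this kind is the numerical method of Ref. [1], and such maps have also been studied as chaotic models in their own right [14].

The local terms integrate exactly to
$$
f(u)=Bu\rho^{-s},\qquad \rho=\nu+|u|^2,\qquad s=\frac{1-ic_3}{2},\qquad \nu=\frac1{e^{2h}-1},\qquad B=e^h\nu^s .
$$
Thus $|f|^2\le|B|^2=1+\nu$. The Laplacian step $W$ multiplies the Fourier mode $k\in(2\pi/L)\mathbb Z^d\cap(-\pi/b,\pi/b]^d$ by $w(k)=e^{-h(1+ic_1)|k|^2}$. Our model is
$$
u_{t+1}=Wf(u_t)+\sigma\eta_t , \tag{3}
$$
where $f$ acts at each site and the $\eta_t(x)$ are independent circular complex Gaussians of unit variance.

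Throughout, $c_1$ is arbitrary and
$$
h\ge h_0,\qquad b\le1,\qquad \tau:=h/b^2\ge\tfrac15,\qquad c_3\ge1,\qquad 0<\sigma\le1 .
$$
Here $h_0>0$ is any fixed number, so the resolution $h=0.05$, $b=1/2$ of Ref. [1] is allowed. The letter $K$ denotes positive constants that depend only on $d$ and $h_0$ and may change from line to line.

Because $f$ is bounded, Eq. (3) satisfies Doeblin's condition. It therefore has a unique stationary state, which is ergodic and translation invariant. Brackets denote averages in this state. Given the past $u_{t-1},u_{t-2},\dots$, the values $u_t(x)$ are independent Gaussians of variance $\sigma^2$. Translation invariance and $\|W\|\le1$ give $\langle|u|^2\rangle\le|B|^2+\sigma^2\le K$.

Acting on a perturbation and its complex conjugate, the derivative of $f$ is
$$
J=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
\alpha=B\big[(1-s)\rho^{-s}+s\nu\rho^{-s-1}\big],\qquad
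\beta=-Bsu^2\rho^{-s-1}.
$$
One finds $\det J=|B|^2\nu\rho^{-2}$ and $\|J\|\le Kc_3\rho^{-1/2}$. The conditional density of $u$ is at most $1/\pi\sigma^2$. Splitting the integral at $|u|=\sigma$ gives $\langle\rho^{-1}\mid\text{past}\rangle\le\sigma^{-2}[1+\log(1+\sigma^2/\nu)]$, and hence
$$
\langle\rho^{-1}\mid\text{past}\rangle\le\frac{Kh}{\sigma^2},\qquad
\langle\|J\|^2\mid\text{past}\rangle\le\Gamma^2:=\frac{Khc_3^2}{\sigma^2}. \tag{4}
$$

Let $\mathbf J_t$ be the block diagonal matrix with blocks $J(u_t(x))$, let $\mathbf W=\mathrm{diag}(W,\bar W)$, and put $M_n=\mathbf W\mathbf J_{n-1}\cdots\mathbf W\mathbf J_0$. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2N}$ are measured per unit time. By the subadditive ergodic theorem, their partial sums satisfy
$$
h(\lambda_1+\dots+\lambda_j)=\lim_{n\to\infty}\frac1n\big\langle\log\|{\wedge^j}M_n\|\big\rangle . \tag{5}
$$

As in Ref. [1], $D$ is the Lyapunov dimension, $D=j+(\lambda_1+\dots+\lambda_j)/|\lambda_{j+1}|$, where $j$ is the last index with a nonnegative partial sum. (If $j=2N$, then $D=2N$.) We encode the spectrum in the convex function
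$$
Q(g)=L^{-d}\sum_i(\lambda_i-g)_+ ,\qquad\text{so that}\qquad \delta=\frac{D}{L^d}=\inf_{y>0}\frac{Q(-y)}{y}. \tag{6}
$$
Indeed, $\sum_i(\lambda_i+y)_+\ge Dy$ for every $y>0$. Equality holds at $y=|\lambda_{j+1}|$, or asymptotically as $y\to\infty$ when $D=2N$.

The difficulty in bounding exponents from below is that stretching at one step may be cancelled at a later one. We control these cancellations in a minor of $M_n$, one space-time point at a time. Related ideas are Herman's use of subharmonicity [15] and the estimation of random determinants that are affine in each entry (see Ref. [16] for a recent use). We need an error that depends on the size of the minor and not on the size of the lattice. The first step concerns a single site.

**Lemma.** *Let $\gamma$ be the standard Gaussian measure on $\mathbb C$. For any complex numbers $\theta_0,\dots,\theta_5$, the function*
$$
\varphi(u)=\theta_0+\theta_1\alpha+\theta_2\bar\alpha+\theta_3\beta+\theta_4\bar\beta+\theta_5\det J
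$$
*satisfies*
$$
\int|\varphi|^{-1/6}\,d\gamma\le K\big[c_3\max(|\theta_1|,|\theta_2|)\big]^{-1/6}.
$$

*Proof.* Let $P$ be $\varphi$ without the terms in $\beta$ and $\bar\beta$. It depends only on $|u|$.

At fixed $|u|$, the variable $z=u^2/|u|^2$ is uniform on the unit circle, and $z\varphi$ is a polynomial in $z$ of degree at most two with middle coefficient $P$. Factor it as $c(A_1z-B_1)(A_2z-B_2)$ with $\max(|A_i|,|B_i|)=1$. Then $|P|\le2|c|$. Each factor has modulus at least $|z-z_i|/2$ for some $z_i$ on the circle, so its power $-1/3$ has bounded mean. By the Cauchy–Schwarz inequality, the angular mean of $|\varphi|^{-1/6}$ is at most $K|P|^{-1/6}$.

In the variable $v=\log\rho$, the function $P$ is a sum of six exponentials, with exponents
$$
0,\quad -2,\quad -s,\quad -s-1,\quad -\bar s,\quad -\bar s-1 .
$$
We regard it as defined for all real $v$. The Gram matrix of these exponentials on $[-1,1]$ is positive definite and continuous for $c_3\ge1$. As $c_3\to\infty$, it tends to a positive definite matrix with three $2\times2$ blocks, by the Riemann–Lebesgue lemma. Its least eigenvalue is therefore bounded below uniformly in $c_3$.

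The coefficients of $e^{-sv}$ and $e^{-\bar sv}$ are $\theta_1B(1-s)$ and $\theta_2\bar B(1-\bar s)$. Since $|B(1-s)|\ge c_3/2$, we obtain
$$
P_*:=\sup_{[-1,1]}|P|\ge c_3\max(|\theta_1|,|\theta_2|)/K .
$$

We now use the Turán–Nazarov inequality [17]. If $P=\sum_{i=1}^m p_ie^{\mu_iv}$ with complex $p_i,\mu_i$, and $E$ is a subset of positive measure of an interval $I$, then
$$
\sup_I|P|\le e^{|I|\max_i|\mathrm{Re}\,\mu_i|}\big(A|I|/|E|\big)^{m-1}\sup_E|P| ,
$$
where $A$ is an absolute constant.

For an integer $j$, take $R=|j|+1$ and $I=[-R,R]$. The part of $[j,j+1]$ on which $|P|\le r$ then has length at most $2AR\,(e^{4R}r/P_*)^{1/5}$. Consequently
$$
\int_j^{j+1}|P|^{-1/6}\,dv\le KR^{5/6}e^{2R/3}P_*^{-1/6}.
$$
Under $\gamma$, the density of $v$ is at most $K\exp(v-e^v)$. With this weight the sum over $j$ converges. ∎

For a set $S$ of sites, let $W_S$ be the corresponding principal submatrix of $W$.

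**Proposition.** *If $S$ and $S'$ are disjoint and $j=|S|+|S'|$, then*
$$
h(\lambda_1+\dots+\lambda_j)\ge\log|\det W_S|+\log|\det W_{S'}|+j\big[\log c_3-24\log(1/\sigma)-K\big]. \tag{7}
$$

*Proof.* Single out one value $u=u_t(x)$ of a stationary trajectory. Let $\chi$ be the density, relative to $\gamma$, of its conditional law given all the other values, past and future.

By the Markov property, this law is the Gaussian law of $u$ given the past, reweighted by the likelihood of $u_{t+1}$. The average $\langle\log\chi\rangle$ is therefore a sum of two terms.

The first term comes from the Gaussian law, whose density relative to $\gamma$ is at most $\sigma^{-2}e^{|u|^2}$. It is at most $2\log(1/\sigma)+K$.

The second term is the mutual information between $u$ and $u_{t+1}$, given the past and the other sites at time $t$. The value $u$ enters $u_{t+1}$ only through $f(u)$ times one column of $W$, which has norm at most one. This is a complex Gaussian channel with signal power at most $|B|^2$ and noise power $\sigma^2$. Shannon's capacity formula [18] bounds the information by $\log(1+|B|^2/\sigma^2)$. Hence
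$$
\langle\log\chi\rangle\le4\log(1/\sigma)+K .
$$

Now let the coefficients $\theta_i$ of the Lemma be bounded functions of the other values. Conditionally on those values, Jensen's inequality bounds the mean of $\log(|\varphi|^{-1/6}/\chi)$ by $\log\int|\varphi|^{-1/6}d\gamma$. Averaging and applying the Lemma gives
$$
\langle\log|\varphi|\rangle\ge\langle\log|\theta_i|\rangle+\log c_3-24\log(1/\sigma)-K,\qquad i=1,2. \tag{8}
$$

Let $\Sigma$ consist of the first tangent component at each site of $S$ and the second at each site of $S'$. Let $Z$ be the principal minor of $M_n$ on $\Sigma$. The Cauchy–Binet formula gives
$$
Z=\sum\ \prod_{t=0}^{n-1}\det\mathbf W_{I_{t+1},I'_t}\ \det(\mathbf J_t)_{I'_t,I_t},
$$
where the sum is over index sets of size $j$ with $I_0=I_n=\Sigma$.

Each nonzero minor of $\mathbf J_t$ is, up to sign, a product over sites of one of $1,\alpha,\bar\alpha,\beta,\bar\beta,\det J$. So $Z$ has the form of $\varphi$ in each variable $u_t(x)$ separately, and so does every coefficient of $Z$.

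Apply Eq. (8) successively at the $nj$ points $(x,t)$ with $x\in S\cup S'$ and $0\le t<n$. Each time, pass to the coefficient of $\alpha$ if $x\in S$, and to that of $\bar\alpha$ if $x\in S'$.

A term survives all these steps only if $\Sigma\subset I_t\cap I'_t$ for every $t$. Since all these sets have size $j$, this forces $I_t=I_t'=\Sigma$. The remaining sites drop out, and the final coefficient is the constant $(\det W_S\,\overline{\det W_{S'}})^n$. Finally $|Z|\le\|{\wedge^j}M_n\|$, so Eq. (5) gives Eq. (7). ∎

Our first result locates the Lyapunov spectrum. Define
$$
a=\frac{\log c_3}{h},\qquad \epsilon=\frac Kh\log\frac{2+\tau}{\sigma},
$$
with $K$ sufficiently large. Up to shifts of size $\epsilon$, the leading exponents are distributed like the numbers $a-|k|^2$, each taken twice.

**Theorem 1.** *For every $L$ and every real $g$,*
$$
\frac2{L^d}\sum_{|k|\le\pi/4b}\big(a-|k|^2-g-\epsilon\big)_+-h^{-1-d/2}
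\ \le\ Q(g)\ \le\
\frac1{hL^d}\sum_k\log\Big[1+e^{2h(a-|k|^2-g+\epsilon)}\Big]. \tag{9}
$$
*Moreover, $\lambda_1\le a+\epsilon$.*

*Proof.* Color the sites even and odd as on a checkerboard, and let $q=(\pi/b)(1,\dots,1)$. On either color, the restriction of $W$ has one eigenvalue $\mu=[w(k)+w(k+q)]/2$ for each pair $\{k,k+q\}$, with wave vectors reduced modulo $2\pi/b$.

If $|k|\le\pi/4b$, every component of $k+q$ has modulus at least $3\pi/4b$. These $k$ therefore lie in different pairs, and
$$
|w(k+q)|\le e^{-\pi^2\tau/2}|w(k)|\le|w(k)|/2 .
$$
The corresponding eigenvalues satisfy $|\mu|\ge e^{-h|k|^2}/4$.

For any $r,p>0$, Jensen's formula and the expansion in principal minors give
$$
\prod_\mu\max(1,r|\mu|)\le\max_{|\zeta|=r}|\det(1+\zeta W_{\rm even})|
\le\sum_Sr^{|S|}|\det W_S|
\le e^{pN/2}\max_S\,(r/p)^{|S|}|\det W_S| .
$$
Here $S$ runs over sets of even sites, and the last step uses $\sum_Sp^{|S|}=(1+p)^{N/2}$. The same holds for sets $S'$ of odd sites.

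Choose $p=\tau^{-d/2}$ and $r/p=c_3\sigma^{24}e^{-K-gh}$, with the constant $K$ of Eq. (7). Insert the maximizing sets in Eq. (7), and use $L^dQ(g)\ge\lambda_1+\dots+\lambda_j-jg$. The result is
$$
hL^dQ(g)\ge2\sum_{|k|\le\pi/4b}\Big[\log\big(re^{-h|k|^2}/4\big)\Big]_+-pN .
$$
Since $pN=L^dh^{-d/2}$ and $\log(r/4)\ge h(a-g-\epsilon)$, this is the lower bound.

For the upper bound, put $X=e^{-gh}\mathbf W\mathbf J_0$. Norms of exterior powers are submultiplicative, and $\|{\wedge^j}X\|^2\le\det(1+XX^*)$ for all $j$. By Eq. (5) and the concavity of $\log\det$,
$$
hL^dQ(g)\le\tfrac12\big\langle\log\det(1+XX^*)\big\rangle\le\tfrac12\log\det\big(1+\langle XX^*\rangle\big).
$$
Equation (4) gives $\langle\mathbf J_0\mathbf J_0^*\rangle\le\Gamma^2$, and $\Gamma\le e^{h(a+\epsilon)}$ because $h\le\tau$. The singular values of $\mathbf W$ are $e^{-h|k|^2}$, each occurring twice. This proves the upper bound.

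Lastly, $M_t$ depends only on the past of $u_t$. Equation (4) then gives $\langle\|M_{t+1}e\|^2\rangle\le\Gamma^2\langle\|M_te\|^2\rangle$ for each fixed vector $e$. Summing over a basis and using Jensen's inequality yields $h\lambda_1\le\log\Gamma$. ∎

Theorem 1 already proves extensive chaos. Fix $h$, $b$ and $\sigma$. Once $c_3$ exceeds a threshold independent of $L$ and $c_1$, the lower bound on $Q(0)$ is at least a positive constant for all $L$. At least $L^dQ(0)/(a+\epsilon)$ exponents are then positive. Since $D\le2N$, the dimension lies between two positive multiples of $L^d$.

To obtain sharp values, we consider any sequence of parameters along which
$$
\tau\to\infty,\qquad \frac L{\sqrt h}\to\infty,\qquad \frac{\log c_3}{\log(\tau/\sigma)}\to\infty,\qquad \log c_3\le\frac\tau7 . \tag{10}
$$
The first two conditions place the diffusion distance of one step between the grid spacing and the system size. The third says that the dispersion is strong, and it allows the noise to vanish. The fourth keeps the modes that contribute to $D$ away from the grid cutoff.

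Our second result describes a snapshot of the field. Let $C(x)=\langle\bar u(x)u(0)\rangle$ for $x\ne0$, and let $C(0)=\langle|u|^2\rangle-\sigma^2$, which removes the direct contribution of the noise. Distances are measured on the periodic box.

**Theorem 2.** *Under conditions (10),*
$$
\sup_x\Big|\frac{C(x)}{C(0)}-e^{-|x|^2/\xi^2}\Big|\to0,\qquad \xi=\sqrt{8h}. \tag{11}
$$
*Suppose also that*
$$
\sigma^2\tau^{d/2}\to0,\qquad h\nu/\sigma^2\to0 . \tag{12}
$$
*Then $\sigma^2/C(0)\to0$. For any finitely many sites with $x_i/\xi\to X_i$, the values $u(x_i)/\sqrt{C(0)}$ converge in distribution to circular Gaussians with covariance $e^{-|X_i-X_j|^2}$. The correlation coefficient of the amplitudes $|u(x_i)|$ and $|u(x_j)|$ converges to that of the Gaussian limit.*

*Proof.* Put $z=f(u_t)$. Let $m_1$ and $m_2$ be the means of $z$ and $z^2$ given the past. We have the identities
$$
f=\frac B{1-s}\,\partial_{\bar u}\rho^{1-s},\qquad f^2=\frac{B^2}{ic_3}\,\partial_{\bar u}\big(u\rho^{ic_3}\big).
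$$
Gaussian integration by parts replaces $\partial_{\bar u}$ by multiplication with $\eta/\sigma$. Both differentiated functions have modulus at most $\rho^{1/2}$, and $\langle\rho\rangle\le K$. Therefore
$$
\langle|m_1|^2\rangle+\langle|m_2|^2\rangle\le K(c_3\sigma)^{-2}. \tag{13}
$$

The values of $z$ at different sites are conditionally independent, so
$$
C(x)=\langle|z-m_1|^2\rangle\,G(x)+\big\langle\overline{(Wm_1)(x)}\,(Wm_1)(0)\big\rangle,\qquad
G(x)=\frac1N\sum_k|w(k)|^2e^{ik\cdot x}. \tag{14}
$$
By translation invariance and $\|W\|\le1$, the last term of $C(x)$ has modulus at most $\langle|m_1|^2\rangle$. Also $|u|^2\ge\sigma^2/2$ with probability at least $1/2$, which gives $\langle|z|^2\rangle\ge\sigma^2/K$.

Extending the sum in $G$ to all of $(2\pi/L)\mathbb Z^d$ changes it by $o(G(0))$ as $\tau\to\infty$. Poisson summation then gives
$$
G(0)\sim(8\pi\tau)^{-d/2},\qquad G(x)/G(0)-e^{-|x|^2/8h}\to0
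$$
uniformly in $x$. The last term of $C(x)$, divided by $\langle|z-m_1|^2\rangle G(0)$, is at most $K\tau^{d/2}c_3^{-2}\sigma^{-4}$. This tends to zero by (10), which proves Eq. (11).

Now assume (12), which implies $\nu\to0$. Since $|z|^2=(1+\nu)(1-\nu/\rho)$, Eq. (4) shows that $\langle|z|^2\mid\text{past}\rangle\to1$ uniformly. Hence $C(0)\sim G(0)$ and $\sigma^2/C(0)\to0$.

For fixed complex numbers $\zeta_i$, consider
$$
Y=G(0)^{-1/2}\,\mathrm{Re}\sum_i\bar\zeta_i\,u_{t+1}(x_i).
$$
Apart from a noise term of vanishing variance, $Y=\mathrm{Re}\sum_y\omega_yz(y)$, where $\omega_y=G(0)^{-1/2}\sum_i\bar\zeta_iW_{x_iy}$. These weights satisfy
$$
\sum_y|\omega_y|^2\to V:=\sum_{i,j}\bar\zeta_i\zeta_je^{-|X_i-X_j|^2},\qquad \max_y|\omega_y|=O(\tau^{-d/4}).
$$
The second statement follows from $|W_{xy}|\le N^{-1}\sum_k|w(k)|=O(\tau^{-d/2})$.

Given the past, the summands are independent and uniformly small. Their total conditional mean has mean square $O(\langle|m_1|^2\rangle/G(0))$, which tends to zero. Their total conditional variance is
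$$
\sum_y\Big[\tfrac12|\omega_y|^2\langle|z(y)|^2\mid\text{past}\rangle+\tfrac12\mathrm{Re}\big(\omega_y^2m_2(y)\big)-\big(\mathrm{Re}\,\omega_ym_1(y)\big)^2\Big],
$$
which tends to $V/2$ in mean by Eq. (13). Lindeberg's theorem, applied conditionally, gives $\langle e^{iY}\rangle\to e^{-V/4}$. This is the asserted Gaussian limit.

The second moments converge to those of the limit, so $|u|^2/C(0)$ is uniformly integrable. The means, variances and covariances of the rescaled amplitudes therefore converge as well. ∎

The limiting field has no free parameter. Its field and amplitude correlations are both fixed functions of $x/\xi$. The central result is that the dimension density obeys a different scaling.

**Theorem 3.** *Under conditions (10), $\lambda_1/a\to1$ and*
$$
\delta\sim C_d\,\lambda_1^{d/2},\qquad C_d=\frac{2v_d}{(2\pi)^d}\Big(1+\frac2d\Big)^{d/2}, \tag{15}
$$
*where $v_d$ is the volume of the unit ball. In particular $C_1=2\sqrt3/\pi$, and in every dimension*
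$$
\delta\,\xi^d\sim C_d\,(8\log c_3)^{d/2}\to\infty . \tag{16}
$$

*Proof.* In Eq. (9), put $g=-ay$ with $-1\le y\le3$, put $k=\sqrt a\,\kappa$, and divide by $a^{1+d/2}$. Conditions (10) give $\epsilon/a\to0$ and $ha=\log c_3\to\infty$. The spacing $2\pi/(L\sqrt a)$ of the vectors $\kappa$ also tends to zero.

In the lower bound, only terms with $|k|^2\le4a\le4/(7b^2)<(\pi/4b)^2$ can contribute, so the restriction on $k$ has no effect. The subtracted term becomes $(\log c_3)^{-1-d/2}$, which vanishes.

In the upper bound, the summand is $T^{-1}\log(1+e^{2Tr})$, with $T=\log c_3$ and $r=1+y+\epsilon/a-|\kappa|^2$. This expression increases with $r$ and decreases to $2r_+$ as $T\to\infty$. We may thus bound it using fixed values of $T$ and $\epsilon/a$, pass from the sum to an integral, and then send those values to $\infty$ and $0$.

The two bounds have the same limit:
$$
\frac{Q(-ay)}{a^{1+d/2}}\to2\int(1+y-|\kappa|^2)_+\frac{d^d\kappa}{(2\pi)^d}
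=\frac{4v_d}{(d+2)(2\pi)^d}\,(1+y)^{1+d/2}. \tag{17}
$$
The convergence is uniform in $y$, because the functions are monotone and the limit is continuous.

The limit is positive for every $y>-1$, so $\liminf\lambda_1/a\ge1$. Together with $\lambda_1\le a+\epsilon$, this gives $\lambda_1/a\to1$.

The right side of Eq. (17), divided by $y$, has a strict minimum at $y=2/d$, with value $C_d$. Since $Q$ is convex, the sublevel sets of $Q(-ay)/y$ on $y>0$ are intervals. Its global infimum is therefore eventually attained near $2/d$. Equation (6) now gives $\delta/a^{d/2}\to C_d$. Equation (16) follows from $\xi^2a=8\log c_3$. ∎

The theorem holds along every sequence satisfying (10), so it is uniform over all sizes $L\gg\xi$. In particular, it applies to both the upper and the lower limit of $D/L^d$ as $L\to\infty$.

Two choices of parameters show what this means. First fix $b$ and any $0<a\le1/(7b^2)$, take $c_3=e^{ah}$ and $\sigma=h^{-d}$, and let $h\to\infty$. Conditions (10) and (12) both hold for $L\gg\sqrt h$. The correlation length diverges while $\delta$ tends to $C_da^{d/2}$, which can be any positive number if $b$ is small enough. Two values of $a$ give the same $\xi$ and the same limiting snapshots, with an arbitrary ratio of dimension densities.

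Alternatively, keep the time step fixed, say at $h=0.05$, and refine the grid with $\log c_3=1/b$ and $\sigma=b$. Conditions (10) hold for $L\to\infty$. Now $\xi$ is constant and $\delta$ diverges, although the dimension per grid site tends to zero.

The Gaussian shape in Eq. (11) is not responsible for the failure of Eq. (1). In one dimension, replace $W$ by the implicit diffusion step $w(k)=1/(1+hk^2)$. The proofs of Eqs. (7), (13) and (14) use only translation invariance and $\|W\|\le1$, so they still apply.

Under (10), the normalized correlation function then approaches $(1+|x|/\sqrt h)\,e^{-|x|/\sqrt h}$, which has an exponential tail as in Ref. [1]. All eigenvalues of $W$ on either color are at least $1/(1+\pi^2\tau)$. Taking $S$ and $S'$ to be the two colors in Eq. (7) eventually gives $\lambda_1+\dots+\lambda_N>0$. Thus $\delta\ge1/b$, while the decay length $\sqrt h$ diverges at fixed $b$.

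For this model, the three explanations of Ref. [1] can now be told apart. The prefactor in Eq. (1) is not a function of $\xi$. Adding further lengths read from the limiting snapshots cannot repair the relation, since those snapshots are identical for different values of $\delta$. In particular, the proportionality between $\delta^{-1/d}$ and the amplitude correlation length [2–4] is not a general law. Nor is $\delta$ fixed by the coupling radius, because $W$ does not depend on $c_3$.

The third explanation is correct here:
$$
D\sim C_d\,(L/\ell)^d,\qquad \ell=\lambda_1^{-1/2}.
$$
The diffusion constant in Eq. (2) equals one, so $\ell$ is the diffusion distance in a time $1/\lambda_1$. Correlations are carried by the modes that survive one step of diffusion with amplitude of order one. The dimension also counts the much weaker modes whose damping is offset by a stretching factor of order $c_3$.

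These conclusions have definite limits. The noise may vanish as $c_3^{-o(1)}$, but our lower bounds do not cover $\sigma=0$. Under (10), the nonlinear phase changes by many turns in one step, so Eq. (3) is a lattice model in its own right and not an accurate integration of Eq. (2). The growth of $\xi$ comes from diffusion and not from a phase transition. We prove nothing about the deterministic partial differential equation at the parameters of Ref. [1], and we do not identify the Lyapunov dimension with the information dimension. Whether $\delta\propto\lambda_1^{d/2}$ also describes that regime remains open. Testing it would require only the Lyapunov spectra that are already computed to find $\delta$.

---

[1] D. A. Egolf and H. S. Greenside, arXiv:chao-dyn/9307010; Nature **369**, 129 (1994).

[2] D. A. Egolf and H. S. Greenside, Phys. Rev. Lett. **74**, 1751 (1995).

[3] T. Bohr, E. Bosch and W. van de Water, Nature **372**, 48 (1994).

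[4] C. S. O'Hern, D. A. Egolf and H. S. Greenside, Phys. Rev. E **53**, 3374 (1996).

[5] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[6] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982).

[7] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **200**, 699 (1999).

[8] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

[9] H. Sakaguchi, Prog. Theor. Phys. **80**, 7 (1988); G. Gielis and R. S. MacKay, Nonlinearity **13**, 867 (2000).

[10] A. Blumenthal, J. Xue and L.-S. Young, Ann. Math. **185**, 285 (2017).

[11] A. Blumenthal, J. Xue and Y. Yang, arXiv:2004.10626.

[12] S. Isola, A. Politi, S. Ruffo and A. Torcini, Phys. Lett. A **143**, 365 (1990).

[13] A. Raj and M. R. Paul, arXiv:2609.01424.

[14] T. Bohr, A. W. Pedersen and M. H. Jensen, Phys. Rev. A **42**, 3626 (1990).

[15] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[16] Y. Han and Z. Song, arXiv:2611.25547.

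[17] F. L. Nazarov, Algebra i Analiz **5**, no. 4, 3 (1993).

[18] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Chap. 9.
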